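\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stable-Matching Voronoi Diagrams:\\ A Short Proof of a Quadratic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the combinatorial complexity of \emph{stable-matching Voronoi
diagrams}, in which $n$ point sites receive regions of prescribed areas, and
both sites and points prefer closer partners. Barequet, Eppstein, Goodrich, and
Mamano derived an $O(n^{2+\varepsilon})$ bound on the number of faces, edges,
and vertices from a general theorem on lower envelopes of algebraic surfaces,
and they conjectured that the true bound is $O(n^2)$. We give a short,
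elementary proof of the $O(n^2)$ bound. It holds for arbitrary areas, needs no
general-position assumption, and matches their lower bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Voronoi diagram} of a finite set of sites gives every point of the
plane to its nearest site~\cite{Aur91}. It offers no control over how much area
a site receives. The theory of \emph{stable matchings}, begun by Gale and
Shapley~\cite{GS62}, deals with exactly such quotas: it asks for an assignment
that respects them and in which no two participants would both gain by leaving
their partners for each other. Hoffman, Holroyd, and Peres~\cite{HHP06} joined
the two notions by matching sites with points of the plane, ranking partners on
both sides by Euclidean distance $d$. We use the formulation of Barequet
\textit{et al.}~\cite{BEGM}.

\begin{definition}\label{def:smvd}
Let $S$ be a set of $n$ distinct sites in $\mathbb{R}^2$, each with a finite
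\emph{appetite} $A(s)>0$. A \emph{stable-matching Voronoi diagram} subdivides
the plane into closed regions $C_s$ of area $A(s)$, for $s\in S$, and a closed
region $C_\emptyset$ of unmatched points, so that there is no \emph{blocking
pair}. A site $s$ and a point $p\notin C_s$ form a blocking pair if $p$ is
closer to $s$ than some point of $C_s$ is, and either $p\in C_\emptyset$ or
$p\in C_t$ for a site $t$ with $d(p,s)<d(p,t)$.
\end{definition}

As usual for a subdivision, the regions cover the plane, their interiors are
disjoint, and each is the closure of its interior. One can picture the diagram
as the result of growing a circle around every site at unit speed. A site keeps
the points that its circle touches first, and the circle stops when the site has
collected its appetite~\cite{HHP06}. A circle can pass over the region of a site
that has already stopped and collect more points behind it, so a region may have
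many components. We are concerned with how many pieces the whole diagram can
have.

\subsubsection*{Related Work}

Existence and uniqueness of the diagram go back to~\cite{HHP06}. The closest
work to ours is that of Barequet \textit{et al.}~\cite{BEGM}. Their main
complexity theorem states that the diagram has $O(n^{2+\varepsilon})$ faces,
vertices, and edges, for every $\varepsilon>0$. To bound the faces, they
represent the diagram as a lower envelope of truncated cones and invoke the
near-quadratic bound for lower envelopes of algebraic surface
patches~\cite{HS94,SA95}. They then pass to vertices and edges by analyzing
vertex degrees in general position. They also construct diagrams of complexity
$\Omega(n^2)$, give an algorithm for computing the diagram, and conjecture an
$O(n^2)$ upper bound. We know of no later improvement or other proof of their
upper bound.

\subsubsection*{Our Contributions}

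In Section~\ref{sec:geo}, we describe the diagram in terms of the bounding disks
of its regions. This description is a form of the circle-growing and cone
pictures of~\cite{HHP06,BEGM}, and we derive it from
Definition~\ref{def:smvd}.

In Section~\ref{sec:bounds}, we prove the $O(n^2)$ bound, which implies the
theorem of~\cite{BEGM} and settles the conjecture. The new idea is to count each
straight edge only at the end that is farther from its two sites. If the edge
stops there because it runs into a bounding disk, a convexity argument shows
that the endpoint is one of $O(n)$ extreme points on the circle of that disk
(Lemma~\ref{lem:entry}). The other far ends are easy to count. For some of them
we use the standard Voronoi diagrams of the sites with the largest disks, which
also appear in the algorithm of~\cite{BEGM}.

The proof takes just two facts from elsewhere: Euler's formula, and its textbook
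consequence that a standard Voronoi diagram of at most $n$ points has at most
$3n$ edges (e.g., see~\cite{Aur91}). Section~\ref{sec:conc} concludes.

\section{The Geometry of Stable-Matching Voronoi Diagrams}\label{sec:geo}

Call the union of the boundaries of the regions the \emph{skeleton}. The
elements to be counted are the following.
\begin{itemize}
\item A \emph{face} is a connected component of the complement of the skeleton.
\item A \emph{vertex} is a point of the skeleton that has no neighborhood in
which the skeleton coincides with a single line or a single circle.
\item An \emph{edge} is a connected component of the skeleton with its vertices
removed. It is \emph{straight} if it lies on a line and \emph{curved} if it lies
on a circle.
\end{itemize}
In degenerate cases, the conventions of~\cite{BEGM} merge some of these
elements, such as two faces of one region that touch at a point. This can only
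lower the counts.

Every region $C_s$ is bounded, since otherwise $s$ would form a blocking pair
with an interior point of $C_\emptyset$. Let $r_s=\max\{d(p,s)\mid p\in C_s\}$.
The \emph{bounding disk} $B_s$ is the closed disk with center $s$ and radius
$r_s$, and its boundary is the \emph{bounding circle} of $s$. We say that $s$
\emph{reaches} $p$ if $d(p,s)<r_s$. Among the sites that reach $p$, the nearest
ones are the \emph{owners} of $p$. We write $\tau(p)$ for their distance from
$p$, with $\tau(p)=\infty$ if no site reaches $p$. Informally, $\tau(p)$ is the
time at which $p$ is collected.

\begin{lemma}\label{lem:owner}
Let $U$ be an open set. If $s$ is the only owner of every point of $U$, then
$U\subseteq C_s$. If no point of $U$ has an owner, then
$U\subseteq C_\emptyset$.
\end{lemma}

\begin{proof}
Regions are closed, so it suffices to consider a point $p\in U$ on no bounding
circle. For such a point, $p\in C_t$ implies that $t$ reaches $p$. This proves
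the second claim. For the first, suppose that $p\notin C_s$. Then $p$ lies in
$C_\emptyset$ or in the region of another site $t$, which reaches $p$ and is
therefore farther from $p$ than $s$ is. Since $d(p,s)<r_s$, in both cases $s$
and $p$ form a blocking pair.
\end{proof}

Let $\ell_{tu}$ be the perpendicular bisector of two sites $t$ and $u$. A point
$p\in\ell_{tu}$ is \emph{exposed} for $t$ and $u$ if
\begin{equation}\label{eq:exposed}
d(p,t)<\min(r_t,r_u)
\qquad\text{and}\qquad
d(p,w)>\min\bigl(r_w,\,d(p,t)\bigr)\quad\text{for every site } w\neq t,u.
\end{equation}
In words, $t$ and $u$ both reach $p$, and every other site whose bounding disk
contains $p$ is farther away. The exposed points form a bounded, relatively open
subset of $\ell_{tu}$. Its connected components are open segments, which we call
the \emph{strands} of $t$ and $u$.

\begin{lemma}[Description of the skeleton]\label{lem:skeleton}
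$ $
\begin{enumerate}
\item Near a point of a strand of $t$ and $u$, the skeleton coincides with
$\ell_{tu}$.
\item A point of the skeleton that is on no bounding circle is a limit of points
of strands.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequalities in~\eqref{eq:exposed} are strict. Hence, near an exposed
point, $t$ is the only owner on one side of $\ell_{tu}$ and $u$ is the only
owner on the other. Apply Lemma~\ref{lem:owner}.

(2) Let $U$ be an open disk around the point $p$ that meets no bounding circle.
The same set $R$ of sites reaches every point of $U$, and the bounding disks of
the other sites miss $U$. By Lemma~\ref{lem:owner}, $p$ can be on the skeleton
only if it has at least two nearest sites in $R$. Thus $p$ is in the closure of
an edge of the standard Voronoi diagram of $R$. The interior points of that edge
that lie in $U$ are exposed.
\end{proof}

\section{Combinatorial Complexity}\label{sec:bounds}

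\subsection{Upper Bound on the Number of Strands}

We first consider the places where a bisector, followed away from its two sites,
runs into a bounding disk. Call a point $p$ on the boundary of $B_w$ an
\emph{entry point} of $B_w$ if it has two owners $t$ and $u$ such that no point
of $\ell_{tu}\cap B_w$ is closer to $t$ and $u$ than $p$ is.

\begin{lemma}\label{lem:entry}
A bounding disk has at most $3(n-1)$ entry points.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the boundary of $B_w$. The site $w$ owns no point of $\Gamma$.
For each site $s\neq w$, let $c_s$ be the point of $\Gamma$ nearest to $s$. The
distance from $s$ increases strictly along both half-circles from $c_s$ to its
antipode. The points $c_s$ cut $\Gamma$ into at most $n-1$ closed arcs, which we
call \emph{gaps}. We claim that every entry point is of one of two types (see
Figure~\ref{fig:entry}):
\begin{itemize}
\item[(A)] for some site $s\ne w$, it is nearest to $s$ among the points of
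$\Gamma$ that $s$ owns;
\item[(B)] for some gap, it is the unique point of that gap at which $\tau$ is
largest.
\end{itemize}
There are at most two points of type (A) per site and at most one of type (B)
per gap, so the claim implies the lemma.

Let $p$ be an entry point that is not of type (A), let $t$ and $u$ be its owners
from the definition, and let $\rho=\tau(p)$. Put
\[
L_t=\{y\in B_w\mid d(y,t)<\rho\},
\qquad
L_u=\{y\in B_w\mid d(y,u)<\rho\}.
\]
The set $L_t$ is convex, and it misses $\ell_{tu}$ because $p$ is an entry
point. So it lies strictly on one side of $\ell_{tu}$. Since $p$ is not of type
(A), $t$ owns some point $x\in L_t\cap\Gamma$. If $L_t$ were on the side of $u$,
we would have $d(x,u)<d(x,t)<\rho<r_u$, and $t$ would not own $x$. Thus $L_t$ is
on the side of $t$. In the same way, $L_u\cap\Gamma$ is nonempty and $L_u$ is on
the side of $u$.

It follows that $L_t\cap\Gamma$ and $L_u\cap\Gamma$ are disjoint open arcs,
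containing $c_t$ and $c_u$, respectively. Both have $p$ as an endpoint, so they
leave $p$ in opposite directions. Together with $p$, they therefore cover any
gap that contains $p$. Every point of these arcs is reached by $t$ or $u$ at a
distance less than $\rho$, so $\tau<\rho$ on both arcs. Hence $p$ is of type (B).
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.45]
\begin{scope}
  \begin{scope}
    \clip (0,0) circle (1);
    \fill[blue!20] (-1.9,0.5) circle (1.417);
    \fill[red!40] (-1.9,1.2) circle (1.417);
  \end{scope}
  \draw (0,0) circle (1);
  \draw[dashed] (-2.3,0.85) -- (1.1,0.85) node[right] {$\ell_{tu}$};
  \draw[very thick,->] (-1.9,0.85) -- (-0.56,0.85);
  \fill (-1.9,0.5) circle (0.03) node[left] {$t$};
  \fill (-1.9,1.2) circle (0.03) node[left] {$u$};
  \fill (-0.527,0.85) circle (0.03) node[above] {$p$};
  \fill (0,0) circle (0.03) node[right] {$w$};
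  \node at (0.92,-0.78) {$\Gamma$};
  \node at (0,-1.4) {(A)};
\end{scope}
\begin{scope}[xshift=4.6cm]
  \begin{scope}
    \clip (0,0) circle (1);
    \fill[blue!20] (-1.6,1.4) circle (1.523);
    \fill[red!40] (-1.6,-1.4) circle (1.523);
  \end{scope}
  \draw (0,0) circle (1);
  \draw[dashed] (-2.0,0) -- (1.2,0) node[right] {$\ell_{tu}$};
  \draw[very thick,->] (-1.6,0) -- (-1.03,0);
  \fill (-1.6,1.4) circle (0.03) node[left] {$t$};
  \fill (-1.6,-1.4) circle (0.03) node[left] {$u$};
  \fill (-1,0) circle (0.03) node[above left] {$p$};
  \fill (-0.753,0.659) circle (0.03) node[above left] {$c_t$};
  \fill (-0.753,-0.659) circle (0.03) node[below left] {$c_u$};
  \fill (0,0) circle (0.03) node[above right] {$w$};
  \node at (0.92,-0.78) {$\Gamma$};
  \node at (0,-1.4) {(B)};
\end{scope}
\end{tikzpicture}
\caption{The two types of entry point, with $L_t$ in blue and $L_u$ in red.
Left: $L_u$ is on the side of $t$, so $p$ is the first point of $\Gamma$ that
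$u$ collects. Right: $L_t$ and $L_u$ are on opposite sides, so $p$ is the last
point of its gap to be collected.}
\label{fig:entry}
\end{figure}

\begin{lemma}\label{lem:strands}
There are at most $10n^2$ strands in total.
\end{lemma}

\begin{proof}
Let $e$ be a strand of $t$ and $u$. Let $p$ be the endpoint of $e$ farther from
$t$ and $u$ (either one, in case of a tie), and let $\rho=d(p,t)=d(p,u)$. All
points of $e$ are closer than $\rho$ to $t$, so $e$ lies on the side of $p$ that
faces the midpoint of $tu$. In particular, $\{t,u\}$ and $p$ determine $e$.
Passing to the limit in~\eqref{eq:exposed} gives
\begin{equation}\label{eq:limit}
\rho\le\min(r_t,r_u)
\qquad\text{and}\qquad
d(p,w)\ge\min(r_w,\rho)\quad\text{for every site } w\neq t,u.
\end{equation}
Since $p$ is not exposed, one of these inequalities is an equality. We count $e$
in the first of the following cases that applies.
\begin{enumerate}
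\item \emph{$\rho=\min(r_t,r_u)$.} At most two points of $\ell_{tu}$ are at this
distance from $t$. Over all pairs of sites, this case has at most $n(n-1)$
strands.

\item \emph{$d(p,w)=\rho\le r_w$ for some $w\neq t,u$.} The set
$S_\rho=\{s\in S\mid r_s\ge\rho\}$ contains $t$, $u$, and $w$.
By~\eqref{eq:exposed}, every point of $e$ is closer to $t$ and $u$ than to any
other site of $S_\rho$. So $e$ lies on the edge between $t$ and $u$ in the
standard Voronoi diagram of $S_\rho$. As $p$ is equally close to $w$, it is an
endpoint of that edge. The edge and its endpoint determine $e$. There are at
most $n$ possible sets $S_\rho$, each with at most $3n$ Voronoi edges, so this
case has at most $6n^2$ strands.

\item \emph{$d(p,w)=r_w<\rho$ for some $w\neq t,u$.} Since Case~1 fails, $t$ and
$u$ reach $p$. By~\eqref{eq:limit} and the failure of Case~2, any other site
that reaches $p$ is farther than $\rho$ from it. Thus the owners of $p$ are
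exactly $t$ and $u$, and $p$ alone determines $e$. The points of $e$ near $p$
are farther than $r_w$ from $t$, so by~\eqref{eq:exposed} they are outside
$B_w$. The set $\ell_{tu}\cap B_w$ is convex and contains $p$, so it has no
point on the side of $p$ that faces the midpoint of $tu$. Hence $p$ is an entry
point of $B_w$. By Lemma~\ref{lem:entry}, this case has at most $3n(n-1)$
strands.\qedhere
\end{enumerate}
\end{proof}

\subsection{Upper Bound on the Number of Vertices, Edges, and Faces}

The strands and the bounding circles account for the entire diagram.

\begin{lemma}\label{lem:count}
If there are $m$ strands, then the numbers $V$, $E$, and $F$ of vertices, edges,
and faces satisfy $V\le 2m+n^2$, $E\le 3m+2n^2$, and $F\le E+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:skeleton}, the skeleton is covered by the $n$ bounding circles
and the closures of the $m$ strands, and no strand contains a vertex. Suppose
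that a point of the skeleton is in the closure of no strand and on only one
bounding circle. That circle cuts a small disk around the point into two parts
that avoid the skeleton, so each part lies in one region. The two regions
differ, because the point is on the skeleton. So the skeleton coincides with the
circle in this disk, and the point is not a vertex. Therefore every vertex is an
endpoint of a strand or lies on two bounding circles. These circles have
distinct centers, so $V\le 2m+n(n-1)$.

Every straight edge contains a strand, so there are at most $m$ straight edges.
Every curved edge lies on a bounding circle, and a circle with $k$ vertices
carries at most $k+1$ of them. Each circle shares at most $2(n-1)$ vertices with
other circles, and at most $2m$ vertices in all lie on just one circle. So there
are at most $n(2n-1)+2m$ curved edges. Finally, $F\le E+1$ by Euler's formula.
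\end{proof}

Lemmas~\ref{lem:strands} and~\ref{lem:count} together give our result.

\begin{theorem}\label{thm:main}
For any $n$ distinct point sites and any positive appetites, the stable-matching
Voronoi diagram has at most $21n^2$ vertices, $32n^2$ edges, and $32n^2+1$
faces.
\end{theorem}

Barequet \textit{et al.}~\cite[Section~3.3]{BEGM} construct diagrams with
$\Omega(n^2)$ faces, edges, and vertices in which all appetites are equal.
Theorem~\ref{thm:main} is thus tight up to constant factors, even in that
special case.

\section{Conclusions}\label{sec:conc}

We have shown by an elementary argument that stable-matching Voronoi diagrams
have $O(n^2)$ complexity, so the worst case is $\Theta(n^2)$. The appetites
enter the proof only through the radii $r_s$. The same bound therefore holds for
the lower envelope of $n$ cones of equal slope whose apexes are distinct points
of a horizontal plane, no matter at which heights the cones are cut off.

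The algorithm of~\cite{BEGM} takes $O(n^3\log n)$ time, in addition to $O(n^2)$
calls to a primitive that computes a radius from an area. It would be
interesting to know whether this running time can be brought close to the
quadratic size of the output.

\end{document}
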